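\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,tikz}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\SRASP}{\textnormal{S-RASP}}
\newcommand{\TC}{\mathsf{TC}^0}
\newcommand{\FTC}{\mathsf{FTC}^0}
\newcommand{\pad}{\text{\#}}
\newcommand{\vn}[1]{\mathtt{#1}}
\newcommand{\pos}{\vn{pos}}
\newcommand{\psum}{\mathbf{psum}}
\newcommand{\ind}[1]{\mathbb{I}[#1]}
\newcommand{\dflt}{\mathit{def}}
\newcommand{\ip}{\textit{inner-product}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\relu}{ReLU}

\title{Transformers as Transducers:\\ Exact Characterizations without Position Encodings}
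\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which transductions are computed by \SRASP{}, a programming language that serves as a proxy for average-hard attention transformers.
We first show that masked transformers simulate \SRASP{} with no position encoding, no layer normalization and no additional padding.
This proves a stronger form of a conjecture of Strobl et al., which allowed the encoding $i/n$.
Then we show that, with polynomial padding, both models compute exactly the transductions in uniform $\TC$, and with unrestricted padding, exactly the limit-computable ones.
The first correspondence is tight in the exponent: \SRASP{} needs as many positions as a uniform constant-depth threshold circuit needs wires.
Finally, \SRASP{} simulates log-precision transformers on $n$ positions using $n^{2+\eps}$ positions, and the exponent $2$ is optimal under the Strong Exponential Time Hypothesis.
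\end{abstract}

\section{Introduction}

A transformer encoder \citep{vaswani} reads a sequence and writes a sequence, so a natural measure of its expressivity is the class of transductions that it computes.
\citet{strobl} studied this class through variants of the programming language RASP \citep{weiss}.
Their strongest variant, \SRASP{}, has positions, lookups and prefix sums, and runs on an input followed by padding.
They proved that it computes all aperiodic polyregular transductions, and that a masked average-hard attention transformer simulates it when given three position encodings: $i/n$, $(i/n)^2$ and $1/(i+2)$.
They conjectured that $i/n$ is enough, and left the exact expressivity of \SRASP{} open.

Later work has characterized padded transformers as recognizers.
\citet{ms25} showed that average-hard attention transformers with polynomial padding recognize exactly uniform $\TC$.
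Their construction depends on layer normalization applied to selected coordinates, and spends $\ell^k$ positions on a $k$-variable formula for inputs of length $\ell$.
\citet{london} and \citet{svete} obtained logspace-uniform $\TC$ for families of transformers whose parameters and position encodings may depend on the length.
These results do not cover \SRASP{}, or a fixed transformer with neither position encodings nor normalization.

Here we prove the conjecture and characterize both models (Figure~\ref{fig:overview}).
Transformers simulate \SRASP{} with \emph{no} position encoding, on the same number of positions (Theorem~\ref{thm:nope}).
With polynomial padding, both models compute exactly the $\TC$ transductions (Theorem~\ref{thm:poly}).
As a by-product, layer normalization can be removed from the theorem of Merrill and Sabharwal, even for decoders (Corollary~\ref{cor:decoder}).

We then ask how much padding is needed.
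Let $\sigma(f)$, $\tau(f)$ and $\omega(f)$ be the infima of the exponents $a\ge1$ such that $f$ is computed with, respectively, $O(\ell^a)$ positions in \SRASP{}, $O(\ell^a)$ positions in a log-precision transformer, and $O(\ell^a)$ wires in a uniform constant-depth threshold circuit.
We prove that
\[ \tau(f)\;\le\;\sigma(f)\;=\;\omega(f)\;\le\;2\,\tau(f). \]
One might hope that \SRASP{} and transformers agree position for position.
Under the Strong Exponential Time Hypothesis (SETH) they do not, and the factor $2$ is optimal (Theorem~\ref{thm:lower}).
This lower bound rests on a recent lemma of \citet{saha}, and is our only conditional result.

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=5.6cm,y=1.6cm,>=stealth,every node/.style={align=center,font=\small}]
\node(c2) at (0,2) {limit\\computable};
\node(s2) at (1,2) {\SRASP\\any $q$};
\node(t2) at (2,2) {transformers\\any $q$};
\node(c1) at (0,1) {$\FTC$};
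\node(s1) at (1,1) {\SRASP\\polynomial $q$};
\node(t1) at (2,1) {transformers\\polynomial $q$};
\node(c0) at (0,0) {circuits\\$O(\ell^a)$ wires};
\node(s0) at (1,0) {\SRASP\\$q=O(\ell^a)$};
\node(t0) at (2,0) {log precision\\$q=O(\ell^a)$};
\draw[<->] (c2)--node[above]{Thm.~\ref{thm:limit}}(s2);
\draw[<->] (s2)--node[above]{Thm.~\ref{thm:limit}}(t2);
\draw[<->] (c1)--node[above]{Thm.~\ref{thm:poly}}(s1);
\draw[<->] (s1)--node[above]{Thm.~\ref{thm:poly}}(t1);
\draw[->] ([yshift=3pt]c0.east)--node[above]{Thm.~\ref{thm:wires}}([yshift=3pt]s0.west);
\draw[<-,dashed] ([yshift=-3pt]c0.east)--node[below]{$a+\eps$}([yshift=-3pt]s0.west);
\draw[->] ([yshift=3pt]s0.east)--node[above]{Thm.~\ref{thm:nope}}([yshift=3pt]t0.west);
\draw[<-,dashed] ([yshift=-3pt]s0.east)--node[below]{$2a+\eps$ (Thm.~\ref{thm:upper})}([yshift=-3pt]t0.west);
\end{tikzpicture}
\caption{Summary of results, by minimum vector length $q$. A solid arrow is an inclusion. A dashed arrow is an inclusion once the exponent $a$ is raised to the value shown. The transformers have no position encoding and no layer normalization.}
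\label{fig:overview}
\end{figure}

\section{Preliminaries}

Let $[n]=\{0,\dots,n-1\}$, and let $\ind{\cdot}$ be $1$ if its argument holds and $0$ otherwise.
Logarithms are base $2$.
A \emph{transduction} is a total function $f\colon\Sigma^*\to\Gamma^*$, where the finite alphabets $\Sigma$ and $\Gamma$ do not contain the padding symbol $\pad$.
The input is $w$ and its length is $\ell$.

\subsection{Transductions in $\TC$}

By $\TC$ we mean DLOGTIME-uniform $\TC$.
A transduction $f$ is in $\FTC$ if $|f(w)|$ is polynomially bounded and the relation ``symbol $e$ of $f(w)$ is $\gamma$,'' with $e$ in binary, is in $\TC$.
We use three standard facts \citep{bis,immerman,hab}.
\begin{enumerate}
\item[(F1)] For $f\in\FTC$, there are a constant $k$ and formulas $\phi_\gamma(x_0,\dots,x_{k-1})$, for $\gamma\in\Gamma\cup\{\pad\}$, of first-order logic with majority quantifiers, with the following property.
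For every $u\ge\ell+2$ we have $|f(w)|<u^k$, and $\phi_\gamma$ holds in the string $w\pad^{u-\ell}$ iff symbol $\sum_t x_tu^t$ of $f(w)\pad\pad\cdots$ is $\gamma$.
The numerical predicates may be either $<,+,\times$ or $<,\mathrm{BIT}$.
\item[(F2)] If $|f(w)|$ is polynomially bounded, and a multitape Turing machine with random access to $w$ finds symbol $e$ of $f(w)$ in time $O(\log\ell)$, then $f\in\FTC$.
\item[(F3)] $\FTC$ is closed under composition. It contains comparison, sorting, iterated addition, iterated multiplication and division of binary numbers.
\end{enumerate}

\subsection{\SRASP}

We recall the language of \citet{strobl}.
A program defines a finite sequence of vectors, all of length $n$, whose entries are Booleans, symbols, or integers in $[n]$.
It starts from the input vector $\vn{in}$ and the vector $\pos(i)=i$, and ends with $\vn{out}$.
Integer results are clipped to $[0,n-1]$.
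There are three kinds of operation.
\begin{itemize}
\item \emph{Position-wise operations} use constants, connectives, conditionals, comparisons, $+$ and $-$.
\item \emph{Attention}, written $\blacktriangleleft_j[M(i,j),S(i,j)]\,V(j):D(i)$, returns $V(j)$ for the leftmost $j$ that satisfies $M$ and $S$, and $D(i)$ if there is none. With $\blacktriangleright$ it takes the rightmost $j$.
The mask $M$ is $\top$, $j<i$, $j\le i$, $j>i$ or $j\ge i$.
The predicate $S$ is either a Boolean expression in Boolean and symbol values at $i$ and $j$, or an equation $Q(i)=K(j)$ between integer vectors.
\item \emph{Prefix sum}, written $\psum_j[j\le i]\,V(j)$, returns $\sum_{j\le i}V(j)$.
\end{itemize}
The \emph{lookup} $V(Q(i))$ is unmasked attention with the predicate $Q(i)=\pos(j)$.

To simulate programs, it is convenient to have a single form of attention.
A \emph{match} is a leftmost or rightmost attention operation with mask $\top$ or $j\le i$ and predicate $B(j)\land Q(i)=K(j)$, where $B$ is a Boolean vector.

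\begin{lemma}\label{lem:match}
Every attention operation can be replaced by matches and position-wise operations.
\end{lemma}
\begin{proof}
A Boolean predicate depends on $i$ through finitely many cases.
Perform one operation for each case, with $Q=K=0$, and select the result position-wise.
Lookups are matches, and $n-1$ is the rightmost value of $\pos$, so we can reverse vectors.
This turns the masks $j>i$ and $j\ge i$ into $j<i$ and $j\le i$.
For $j<i$, shift $B$, $K$ and $V$ one place to the right by lookups, set $B(0)=\bot$, and use $j\le i$.
\end{proof}

\subsection{Transformers}

Our \emph{transformers} are the masked average-hard attention encoders of \citet[App.~A]{strobl}, with rational weights and without a position encoding.
There is no layer normalization.
Each \emph{token position} $i\in[n]$ starts with the one-hot encoding of its symbol, and a \emph{default position} $-1$ starts with the zero vector.
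Each of a fixed number of layers adds a vector to the activation $u_i$.
A position-wise layer adds the output of a two-layer ReLU network with biases.
An attention layer adds the average of $W_Vu_j$ over the permitted positions $j$ that maximize the score $\langle W_Qu_i,W_Ku_j\rangle$.
It either permits all $j$ or is \emph{future-masked}, permitting $j\le i$ or $j<i$; our constructions never use $j<i$.
The output is an exact one-hot encoding in designated coordinates.

By induction on the layers, all activations are bounded by a constant.
A transformer has \emph{log precision} if all of its activations are fractions with denominators $(n+1)^{O(1)}$.

\begin{definition}[padded inputs]
A program or transformer \emph{computes $f$ with minimum vector length $q$} if $q$ is nondecreasing, $q(\ell)\ge\max(\ell,|f(w)|)$ for all $w\in\Sigma^\ell$, and for every $n>q(\ell)$ it maps $w\pad^{n-\ell}$ to $f(w)\pad^{n-|f(w)|}$.
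\end{definition}

\section{\SRASP{} and transformers without position encodings}

Uniform masked attention gives a transformer the reciprocals $1/(i+1)$ and $1/(i+2)$.
But to add integers, and especially to take prefix sums, it needs a representation that is linear in the integer.
The difficulty is that a masked average has a different denominator at every position.
The following example shows how to get a common denominator.

\begin{example}\label{ex:grid}
Cut the positions into rows of length $m\approx\sqrt n$, so that $i=xm+y$.
Mark the positions with $y<x$.
For $x\le m$, row $x$ has exactly $x$ marks, so the average of the marks over this row is $x/m$ (Table~\ref{tab:grid}).
The rows therefore form a table of the linear function $k\mapsto k/m$, and a position can obtain $i/m^2=x/m+y/m^2$ by consulting such a table for each of its digits.
\end{example}

\begin{table}[ht]
\centering\small
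\begin{tabular}{l|ccc|ccc|ccc|ccc}
\toprule
$i$ &0&1&2&3&4&5&6&7&8&9&10&11\\
row $x$ &0&0&0&1&1&1&2&2&2&3&3&3\\
column $y$ &0&1&2&0&1&2&0&1&2&0&1&2\\
$\ind{y<x}$ &0&0&0&1&0&0&1&1&0&1&1&1\\
row average &\multicolumn{3}{c|}{$0$}&\multicolumn{3}{c|}{$1/3$}&\multicolumn{3}{c|}{$2/3$}&\multicolumn{3}{c}{$1$}\\
\bottomrule
\end{tabular}
\caption{The computation of Example~\ref{ex:grid} for $n=12$ and $m=3$.}
\label{tab:grid}
\end{table}

In Appendix~\ref{app:sim} we find $m$, $x$ and $y$ from reciprocals alone, recover $i/n$ exactly, and prove the following.

\begin{theorem}\label{thm:nope}
If an \SRASP{} program computes $f$ with minimum vector length $q$, then a log-precision transformer with no position encoding computes $f$ with minimum vector length $q$.
\end{theorem}

A transformer can ignore its position encoding, so this proves Conjecture~C.1 of \citet{strobl}.
Both masked and unmasked attention are necessary, already for string reversal.
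Without masked layers, equal input symbols receive equal outputs.
Without unmasked layers, the first output symbol depends only on the first input symbol.

\section{\SRASP{} and $\TC$}

\subsection{Examples}

Call a vector \emph{global} if it has the same value at every position.
For instance, $\ell$ is global, being the leftmost position of $\pad$.

\begin{example}[arithmetic with a global integer]\label{ex:arith}
For a global $g\ge1$, the following program adapts the one for \textit{marked-square} in \citet{strobl}.
\begin{align*}
\vn{mul}(i)&=\psum_j[j\le i]\;(g\text{ if }\pos(j)>0\text{ else }0)\\
\vn{hit}(i)&=\mathord{\blacktriangleleft}_j[\top,\pos(i)=\vn{mul}(j)]\;\top:\bot\\
\vn{quot}(i)&=\psum_j[j\le i]\;(1\text{ if }\vn{hit}(j)\land\pos(j)>0\text{ else }0)\\
\vn{rem}(i)&=\pos(i)-\vn{mul}(\vn{quot}(i))
\end{align*}
We have $\vn{mul}(i)=\min(ig,n-1)$.
For $i<n-1$, $\vn{hit}(i)$ holds iff $g$ divides $i$, so $\vn{quot}(i)=\lfloor i/g\rfloor$ and $\vn{rem}(i)=i\bmod g$.
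By lookups, a program can multiply and divide any vector by $g$, and so convert to and from base $g$, as long as the numbers stay below $n-1$.
\end{example}

\begin{example}[roots]\label{ex:root}
Fix $c\ge1$.
Applying prefix sum $c$ times to the all-ones vector gives $\min\bigl(\binom{i+c}{c},n-1\bigr)$ at position $i$.
The rightmost position where this is less than $n-1$ is a global integer $m=\Theta(n^{1/c})$.
\end{example}

\subsection{Polynomial padding}

The next proof assigns one position to each variable assignment, as \citet{ms25} do.
\SRASP{} cannot sum over the positions that share a key, so we move the relevant assignments next to each other.

\begin{lemma}\label{lem:formula}
Every $f\in\FTC$ is computed in \SRASP{} with minimum vector length $(\ell+2)^c$, for some constant $c$.
\end{lemma}
\begin{proof}
Take the formulas of (F1) with $<,+,\times$, and let $u=\ell+2$.
Let their variables be among $x_0,\dots,x_{v-1}$, where $v\ge\max(k,2)$, and suppose that $n>u^{v+1}$.
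A position $i<u^v$ stands for the assignment given by its base-$u$ digits, which Example~\ref{ex:arith} extracts.
For each subformula we compute a vector holding its truth value at these positions and $\bot$ elsewhere.

Input atoms are lookups.
Order atoms, addition atoms and connectives are position-wise.
For multiplication, let $P$ be the prefix sum of the vector that holds $\lfloor j/u\rfloor$ for $j<u^2$ and $0$ elsewhere.
Its total is less than $u^3$, so nothing is clipped, and $xy=P(xu+y)-P(xu)$.

For a quantifier that binds $x_t$, use a lookup to exchange digits $0$ and $t$.
The $u$ assignments that differ only in the bound variable are now consecutive.
The number of them that satisfy the subformula is a difference of prefix sums, each at most $u^v$.
This number decides an existential, universal or majority quantifier.
Then exchange the digits back.

Finally, a position $i<u^k$ outputs the $\gamma$ for which $\phi_\gamma$ holds, and the other positions output $\pad$.
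\end{proof}

\begin{theorem}\label{thm:poly}
The following are equivalent for a transduction $f$:
\textnormal{(a)} $f\in\FTC$;
\textnormal{(b)} an \SRASP{} program computes $f$ with polynomial minimum vector length;
\textnormal{(c)} a transformer computes $f$ with polynomial minimum vector length.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:formula} shows that (a) implies (b), and Theorem~\ref{thm:nope} shows that (b) implies (c).
The remaining implication is the argument of \citet[Thm.~7]{chiang}.
Run the transformer at a polynomial length $n>q(\ell)$.
If $D$ is a common denominator of the weights, the activations after $L$ layers are bounded integer multiples of $(D^2(n+1)!)^{-L}$.
They have polynomially many bits, and each layer is computed exactly by the operations of (F3).
\end{proof}

Thus \SRASP{} can sort, multiply and divide binary numbers, for example.
The next result is proved in Appendix~\ref{app:decoder}.

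\begin{corollary}\label{cor:decoder}
A language is in $\TC$ iff it is decided at the last position, for all $n$ above some polynomial in $\ell$, by a transformer whose attention layers are all future-masked.
\end{corollary}

\subsection{Unrestricted padding}

The definition of \citet{strobl} places no bound on $q$.
Call $f$ \emph{limit computable} if there is a computable $g$ such that, for each $w$, $g(w,t)=f(w)$ for all large $t$.
These are the functions computable with an oracle for the halting problem \citep{shoenfield}.

\begin{theorem}\label{thm:limit}
\SRASP{} programs and transformers both compute exactly the limit-computable transductions.
With computable minimum vector length, both compute exactly the computable transductions.
\end{theorem}
\begin{proof}
The output at each length $n$ is computable, which gives both upper bounds.
By Theorem~\ref{thm:nope}, it remains to construct programs.

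Let $f$ be the limit of $g$.
Define a transduction $F$ on strings of length $m$, with a new blank symbol, as follows.
Run, for $\lfloor\log m\rfloor$ steps, a machine that reads the prefix $w$ before the first blank and then computes $g(w,0),g(w,1),\dots$.
Output the last completed value, or the empty string if there is none.
By (F2), $F\in\FTC$; let $c$ be its constant in Lemma~\ref{lem:formula}.
Our program finds $m=\Theta(n^{1/(c+1)})$ by Example~\ref{ex:root}, replaces $\pad$ by blanks in the first $m$ positions, and applies the program for $F$.
For each $w$, the output is $f(w)$ once $n$ is large enough.
There are finitely many inputs of each length, so a minimum vector length exists.
If $f$ is computable, take $g(w,t)=f(w)$; then a sufficient $n$ can be computed from the running time of $f$.
\end{proof}

\section{\SRASP{} and the size of threshold circuits}

\subsection{Definition}

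A \emph{threshold circuit} consists of majority gates, which output $1$ iff more than half of their incoming wires carry $1$.
A wire carries a constant, or an input bit or gate value that may be negated.
AND, OR and unweighted threshold gates can be expressed at a constant factor in wires.
A family of circuits with $s(\ell)$ wires computes $f$ if it maps the one-hot encoding of $w$ to the one-hot encoding of $f(w)$, padded to a length that depends only on $\ell$ and is at most $s(\ell)$.

\begin{definition}[uniformity]
Number the wires so that those entering one gate are consecutive, and name each gate by its last wire.
The family is \emph{uniform} if a multitape Turing machine, given $\ell$ and $e$ in binary, reports the following in linear time: what wire $e$ carries, whether it is the last wire of its gate, and which gates encode output symbol $e$.
It also reports when the wire or symbol does not exist.
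\end{definition}

This is DLOGTIME uniformity for a list of wires.
By Theorems~\ref{thm:poly} and~\ref{thm:wires}, polynomial size and constant depth again give $\FTC$.

\begin{theorem}\label{thm:wires}
Let $a\ge1$.
\begin{enumerate}
\item[(a)] If uniform constant-depth threshold circuits with $O(\ell^a)$ wires compute $f$, then \SRASP{} computes $f$ with minimum vector length $O(\ell^a)$.
\item[(b)] If \SRASP{} computes $f$ with minimum vector length $O(\ell^a)$, then for every $\eps>0$, uniform constant-depth threshold circuits with $O(\ell^{a+\eps})$ wires compute $f$.
\end{enumerate}
\end{theorem}

The $\eps$ cannot be removed.
\SRASP{} computes parity with linear vector length, but constant-depth threshold circuits for parity need superlinearly many wires \citep{ips}.

\subsection{From circuits to programs}

\citet{london} evaluate a circuit whose description is supplied by the position encoding.
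Our program has to generate the description itself.

\begin{lemma}\label{lem:lintime}
Let a linear-time multitape Turing machine $M$ map $(\ell,e)$ to a fixed number of integers, all in binary.
There is an \SRASP{} program that, for all $n$ above a constant and $\ell<n-1$, computes $M(\ell,e)$ at every position $e<n-1$ where the results are less than $n-1$.
\end{lemma}
\begin{proof}
Let $m=\Theta(n^{1/c})$ be as in Example~\ref{ex:root}, with $c$ to be chosen, and let $t=\lfloor\log m\rfloor$.

We first build tables.
Let $h$ map $c_0t$-bit numbers to $c_0t$-bit numbers in time $O(t)$, given $t$, and put $Z=2^{c_0t}$.
Consider the string of $Z^2$ bits that has a $1$ at position $zZ+z'$ iff $h(z)=z'$.
By (F2), this string and the string $1^{2^t}$ are $\FTC$ functions of $1^m$.
If $c$ is large enough in terms of $h$, Lemma~\ref{lem:formula} computes both, and so also the global integers $2^t$ and $Z$.
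Give position $j$ the key $\lfloor j/Z\rfloor+1$ if it holds a $1$, and the key $0$ otherwise.
Position $z$ attends to the key $z+1$ and reads $j\bmod Z=h(z)$.
Every position can now apply $h$ by a lookup.

We may assume that $M$ keeps each argument and result on its own tape, low-order bit first, and ignores leading zeros.
It runs for $O(\log n)=O(t)$ steps, so each tape consists of a constant number of chunks of $t$ cells.
Position $e$ stores each chunk, with any head marked in it, as an integer.
It stores the state and the numbers of the chunks under the heads as symbols.
The next $t$ steps involve only the chunk under each head and its two neighbors.
Select these by conditionals, and pack them with the state into one integer of $O(t)$ bits.
Apply a table that performs $t$ steps, then unpack the result and write it back.
Packing and unpacking use Example~\ref{ex:arith}.
A constant number of such rounds completes the run.

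Two more tables convert between $t$-bit numbers and chunks.
They let us load the base-$2^t$ digits of $\ell$ and $e$ and reassemble the results.
The three table functions depend only on $M$, so $c$ can be chosen after them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wires}(a)]
Let $n$ exceed $s(\ell)+\ell$ by a large enough constant.
Position $e<n-1$ obtains the description of wire $e$ from Lemma~\ref{lem:lintime}; the last position is unused.
Set all gate values to $0$, and repeat the following as many times as the depth of the circuit.
Each wire fetches the value of its source by a lookup.
The last wire of each gate finds the last wire of the preceding gate by attention, and counts the zeros and ones between them by differences of prefix sums.
It then updates the value of its gate.
The sums are at most $s(\ell)$, so nothing is clipped.
After $r$ repetitions, the gates of depth at most $r$ are correct.
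Finally, position $e$ looks up the gates of output symbol $e$, or writes $\pad$ if there are none.
\end{proof}

\subsection{From programs to circuits}

We assemble the circuit from small subcircuits, in the manner of \citet{ak}.
Fix a constant $k$, and let $b=2^t$ and $N=b^k$.
An \emph{array} has $N$ cells, each holding a fixed number of $b$-bit fields.
We take $b$ large enough that integers up to $N^2$ fit in a field.
The initial array holds $w$ followed by padding.
A \emph{step} creates a new array whose cell $i$ is
\[ G(\theta(i),R_0,\dots,R_{b-1}). \]
Here $G\in\FTC$, the tag $\theta(i)$ has $O(t)$ bits, and each $R_p$ is blank or is the content of a cell $\pi(i,p)$ of an earlier array.
Both $\theta$ and $\pi$ must be computable in time $O(t)$.

\begin{lemma}\label{lem:steps}
Suppose that $t=O(\log\ell)$ is computable from $\ell$ in linear time.
Then a constant number of steps is carried out by uniform constant-depth threshold circuits with $O(Nb^C)$ wires, where $C$ depends only on the functions $G$ that occur.
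\end{lemma}
\begin{proof}
The input of $G$ has $O(b^2)$ bits.
Use the formulas of (F1) with $<$ and $\mathrm{BIT}$, taking $u=O(b^2)$ to be a power of two.
Make one gate for each step, cell, subformula and assignment.
By repeating wires and adding constants, each of these is a majority gate with exactly $2u$ wires.
This gives $O(Nb^C)$ wires.

Number a wire by concatenating bit fields for the step, cell, subformula, assignment and index within the gate.
Unused numbers carry constants.
A wire of a connective or quantifier finds its source by rewriting fields, and $<$ and $\mathrm{BIT}$ are decided in linear time.
We may assume that a cell has a power-of-two number of fields.
An input atom then splits its variable into a slot $p$, a field and a bit index, and evaluates $\theta$ or $\pi$.
All of this takes linear time.
\end{proof}

A \emph{scan} computes all prefix products of an array under an associative operation.

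\begin{lemma}\label{lem:sort}
Let $t$ be a multiple of a suitable constant depending on $k$.
Sorting, and scans for sum, maximum and ``last non-blank cell,'' take a number of steps that depends only on $k$, with functions $G$ that do not depend on $k$.
\end{lemma}
\begin{proof}
For a scan, use steps $r=0,\dots,k-1$, in which cell $i$ combines the cells $i-pb^r$ for $p=b-1,\dots,0$.
Cells that are out of range are blank.
After step $r$, cell $i$ holds the product of the $b^{r+1}$ entries ending at $i$.

For sorting we use columnsort \citep{leighton}.
It sorts $s$ columns of length $r$, where $s\mid r$ and $r\ge2(s-1)^2$, in four passes that each sort all columns.
Between the passes, it transposes the layout, undoes the transposition, and shifts by $r/2$; the shift is undone at the end.
The two half-columns at the ends of the fourth pass are already sorted, so they can be copied from the preceding array.

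To sort all aligned segments of length $2^h$, where $4\mid h$, take $r=2^{3h/4}$ and $s=2^{h/4}$.
The permutations rotate the low $h$ bits of an address or add a constant to them, so each is one step.
Start from $h=kt$ and recurse until $h\le t$, which takes a number of levels depending only on $k$.
A segment of length at most $b$ is sorted in one step: each cell reads the whole segment and keeps the item whose rank is given by its tag.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wires}(b)]
We may increase $a$ slightly and assume that it is rational.
Choose $t=(a/k)\log\ell+O(1)$ so that $n=N/2$ exceeds $q(\ell)$, and simulate the program at length $n$.
A position-wise operation is one step, with $i$ and $n$ in the tag.
A prefix sum is a scan followed by clipping.

By Lemma~\ref{lem:match} only matches remain, and we handle them by sorting, as is usual for parallel memory accesses \citep[e.g.,][]{goodrich}.
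For each $j$ satisfying $B$, make a \emph{key record} $(K(j),j,0,V(j))$.
For each $i$, make a \emph{query record} $(Q(i),i',1,i)$, where $i'=i$ if the mask is $j\le i$ and $i'=n$ if it is $\top$.
Fill the remaining cells with dummy records and sort lexicographically.
The positions that satisfy a query are now exactly the key records that precede it and share its first component.
A scan delivers the nearest preceding key record, which answers a rightmost match.
For a leftmost match, use this scan to mark the first key record of each key, and a second scan to deliver the nearest marked record.
If no record with the right key is delivered, the default applies.
A second sort returns the answers to their positions.

The functions $G$ depend on the program but not on $k$.
Lemma~\ref{lem:steps} gives $O(\ell^{a+aC/k})$ wires, and we take $k>aC/\eps$.
\end{proof}

\section{From transformers back to \SRASP}

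Theorem~\ref{thm:poly} simulates transformers in \SRASP{} at a polynomial cost in vector length.
For log-precision transformers we now determine the degree.

\subsection{Quadratic length suffices}

\begin{theorem}\label{thm:upper}
Let $a\ge1$.
If a log-precision transformer computes $f$ with minimum vector length $O(\ell^a)$, then for every $\eps>0$, \SRASP{} computes $f$ with minimum vector length $O(\ell^{2a+\eps})$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:wires}(a), it suffices to construct circuits.
Take $a$ rational and $k$ even, and choose $t$ so that $n=\sqrt N-1$ exceeds $q(\ell)$ and $N=O(\ell^{2a})$.
View an array as a square with one cell for each pair $(i,j)$ of positions.
Store activations with $b/2$ binary places.
We maintain an error of $O(2^{-b/2})$.

A position-wise layer is one step, and it is Lipschitz.
In an attention layer, cell $(i,j)$ reads $u_i$ and $u_j$ and computes their score, with error $O(2^{-b/2})$ because activations are bounded.
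A scan confined to each row finds the maximum over the permitted $j$.
Because of log precision, distinct true scores differ by at least $(n+1)^{-O(1)}=b^{-O(k)}$.
So for $b$ above a constant, the true maximizers are exactly the permitted $j$ whose computed score is within $2^{-b/4}$ of the computed maximum.
Two more scans count them and add their values, and one step divides.
Averaging over the correct set preserves the error bound.
Rounding the last layer gives the output.
The functions $G$ do not depend on $k$, so Lemma~\ref{lem:steps} gives $O(\ell^{2a+\eps})$ wires for large $k$.
\end{proof}

\subsection{Quadratic length is necessary under SETH}

\begin{example}[$\ip_d$]
The input alphabet consists of $+_t$ and $-_t$ for $t\in[d]$, and two markers A and B.
Cut the input after each marker, and ignore anything after the last one.
Each piece denotes the vector in $\mathbb Z^d$ whose coordinate $t$ is the number of $+_t$ minus the number of $-_t$.
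The output is $1$ if some A-vector and some B-vector have a nonnegative inner product, and $0$ otherwise.
\end{example}

The Orthogonal Vectors Hypothesis (OVH) states that for every $\delta>0$ there is a $c$ such that no $O(N^{2-\delta})$-time algorithm decides whether two sets of $N$ Boolean vectors of dimension $c\log N$ contain an orthogonal pair.
It follows from SETH \citep{williams}.
In Appendix~\ref{app:ov} we derive the following from the work of \citet{saha} and \citet{chen}.

\begin{lemma}\label{lem:ov}
For all $c>0$ and $0<\eta<1$, there is a constant $d_0$ with the following property.
From two sets of $N$ Boolean vectors of dimension $c\log N$, for large $N$, one can compute in time $N^{1+o(1)}$ an integer $R\le N^\eta$, a set $U\subseteq[R+1]$, and vectors $\hat x,\hat y\in[R]^{d_0}$ for all $x$ in the first set and $y$ in the second, such that $x\cdot y=0$ iff $\hat x\cdot\hat y\in U$.
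\end{lemma}

\begin{theorem}\label{thm:lower}
For every $d$, a log-precision transformer computes $\ip_d$ with minimum vector length $\ell+1$.
If OVH holds, then for every $\delta>0$ there is a $d$ such that no \SRASP{} program computes $\ip_d$ with minimum vector length $O(\ell^{2-\delta})$.
\end{theorem}
\begin{proof}
A program counts the letters of each piece by differences of prefix sums.
So by Appendix~\ref{app:sim}, a transformer can place at each marker its vector divided by $n$.
Place the zero vector at the padding positions.
Attend over the B markers and the padding positions, with the inner product as the score and with value $1$ exactly at B markers.
At an A marker, the result is positive iff some B-vector has a nonnegative inner product with its vector.
The sign test of Lemma~\ref{lem:basic} and an unmasked disjunction then give the output.

Now suppose that for some rational $0<\delta<1$, every $\ip_d$ has a program with minimum vector length $O(\ell^{2-\delta})$.
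A random-access machine runs a program in time $O(n)$, since a match is one pass with an array indexed by keys.
Fix any $c$, and apply Lemma~\ref{lem:ov} with $\eta=\delta/10$.
For each $v\in U$, form the A-vectors $(\hat x,v)\otimes(\hat x,v)$ and the B-vectors $-(\hat y,-1)\otimes(\hat y,-1)$, of dimension $d=(d_0+1)^2$.
Their inner product is $-(\hat x\cdot\hat y-v)^2$, which is nonnegative iff $\hat x\cdot\hat y=v$.
Their entries have absolute value at most $R^2$, so they form an input of length $O(NR^2)$.
Solving all of these instances takes time $O(R(NR^2)^{2-\delta})=O(N^{2-\delta/2})$.
As $c$ was arbitrary, OVH fails.
\end{proof}

\section{Conclusions}

Masked average-hard attention needs neither position encodings nor layer normalization to simulate \SRASP{}.
With polynomial padding, both models compute exactly $\FTC$, and the exponent of the vector length in \SRASP{} is the exponent of the number of wires in threshold circuits.
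Log-precision transformers can save at most a factor of $2$ in this exponent, and under SETH the saving comes arbitrarily close to $2$.

Three questions remain.
We have no unconditional separation of the two models at linear vector length.
For transformers with unrestricted rational precision, we do not know the optimal cost of simulation in \SRASP{}.
And we have not characterized B-RASP$[\pos]$, the other language whose expressivity \citet{strobl} left open.

\begin{thebibliography}{99}\small
\bibitem[Allender and Kouck\'y(2010)]{ak} E.~Allender and M.~Kouck\'y. Amplifying lower bounds by means of self-reducibility. \emph{Journal of the ACM}, 57(3), 2010.
\bibitem[Barcel\'o et~al.(2024)]{barcelo} P.~Barcel\'o, A.~Kozachinskiy, A.~W. Lin, and V.~Podolskii. Logical languages accepted by transformer encoders with hard attention. In \emph{ICLR}, 2024.
\bibitem[Barrington et~al.(1990)]{bis} D.~A.~M. Barrington, N.~Immerman, and H.~Straubing. On uniformity within $\mathsf{NC}^1$. \emph{Journal of Computer and System Sciences}, 41(3), 1990.
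\bibitem[Chen(2020)]{chen} L.~Chen. On the hardness of approximate and exact (bichromatic) maximum inner product. \emph{Theory of Computing}, 16, 2020.
\bibitem[Chiang(2025)]{chiang} D.~Chiang. Transformers in DLOGTIME-uniform $\TC$. \emph{Transactions on Machine Learning Research}, 2025.
\bibitem[Goodrich et~al.(2011)]{goodrich} M.~T. Goodrich, N.~Sitchinava, and Q.~Zhang. Sorting, searching, and simulation in the MapReduce framework. In \emph{ISAAC}, 2011.
\bibitem[Gupta et~al.(2025)]{gupta} S.~Gupta, B.~Huang, B.~Saha, Y.~Xu, and C.~Ye. Subquadratic algorithms and hardness for attention with any temperature. Preprint, 2025.
\bibitem[Hesse et~al.(2002)]{hab} W.~Hesse, E.~Allender, and D.~A.~M. Barrington. Uniform constant-depth threshold circuits for division and iterated multiplication. \emph{Journal of Computer and System Sciences}, 65(4), 2002.
\bibitem[Immerman(1999)]{immerman} N.~Immerman. \emph{Descriptive Complexity}. Springer, 1999.
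\bibitem[Impagliazzo et~al.(1997)]{ips} R.~Impagliazzo, R.~Paturi, and M.~E. Saks. Size--depth tradeoffs for threshold circuits. \emph{SIAM Journal on Computing}, 26(3), 1997.
\bibitem[Kazemnejad et~al.(2023)]{kazemnejad} A.~Kazemnejad, I.~Padhi, K.~Natesan Ramamurthy, P.~Das, and S.~Reddy. The impact of positional encoding on length generalization in transformers. In \emph{NeurIPS}, 2023.
\bibitem[Leighton(1985)]{leighton} T.~Leighton. Tight bounds on the complexity of parallel sorting. \emph{IEEE Transactions on Computers}, C-34(4), 1985.
\bibitem[London and Kanade(2025)]{london} C.~London and V.~Kanade. Pause tokens strictly increase the expressivity of constant-depth transformers. In \emph{NeurIPS}, 2025.
\bibitem[Merrill and Sabharwal(2024)]{ms24} W.~Merrill and A.~Sabharwal. The expressive power of transformers with chain of thought. In \emph{ICLR}, 2024.
\bibitem[Merrill and Sabharwal(2025)]{ms25} W.~Merrill and A.~Sabharwal. Exact expressive power of transformers with padding. In \emph{NeurIPS}, 2025. arXiv:2505.18948.
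\bibitem[Saha et~al.(2026)]{saha} B.~Saha, Y.~Xu, and C.~Ye. Furthest pair requires quadratic time in superconstant dimension under SETH. arXiv:2606.25887, 2026.
\bibitem[S\"alzer et~al.(2025)]{salzer} M.~S\"alzer, C.~K\"ocher, A.~Kozachinskiy, G.~Zetzsche, and A.~W. Lin. The counting power of transformers. arXiv:2505.11199, 2025.
\bibitem[Shoenfield(1959)]{shoenfield} J.~R. Shoenfield. On degrees of unsolvability. \emph{Annals of Mathematics}, 69(3), 1959.
\bibitem[Strobl et~al.(2025)]{strobl} L.~Strobl, D.~Angluin, D.~Chiang, J.~Rawski, and A.~Sabharwal. Transformers as transducers. \emph{Transactions of the ACL}, 13, 2025. arXiv:2404.02040.
\bibitem[Svete et~al.(2026)]{svete} A.~Svete, W.~Merrill, R.~Cotterell, and A.~Sabharwal. Revisiting padded transformer expressivity: Which architectural choices matter and which don't. In \emph{ICML}, 2026. arXiv:2605.30523.
\bibitem[Vaswani et~al.(2017)]{vaswani} A.~Vaswani et~al. Attention is all you need. In \emph{NeurIPS}, 2017.
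\bibitem[Weiss et~al.(2021)]{weiss} G.~Weiss, Y.~Goldberg, and E.~Yahav. Thinking like transformers. In \emph{ICML}, 2021.
\bibitem[Williams(2005)]{williams} R.~Williams. A new algorithm for optimal 2-constraint satisfaction and its implications. \emph{Theoretical Computer Science}, 348, 2005.
\end{thebibliography}

\appendix
\section*{Appendices}

Appendix~\ref{app:sim} proves Theorem~\ref{thm:nope} and Corollary~\ref{cor:decoder}.
Appendix~\ref{app:ov} proves Lemma~\ref{lem:ov}.
Appendix~\ref{app:compare} relates our constructions to earlier ones.

\section{Simulating \SRASP}\label{app:sim}

\subsection{Overview of the simulation}

Assume that $n\ge2$; the case $n=1$ is treated at the end.
A \emph{register} is a function of the input and of the token position $i\in[n]$ that some transformer computes in one coordinate.
It is \emph{Boolean} if its values are $0$ and $1$, and \emph{global} if it does not depend on $i$.
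Every new register is written to a fresh coordinate, so the old ones remain available.
Registers are closed under rational affine combinations and ReLU.
A score may be any sum of products of a register at $i$ with a register at $j$.

Since activations are bounded, a large constant $C$ provides two devices.
First, a register $z$ can be multiplied by a Boolean register $B$:
\[ Bz=\relu(z-C(1-B))-\relu(-z-C(1-B)). \]
Second, adding $C\,B(j)$ to a score restricts attention to the permitted positions with $B(j)=1$, whenever there is one.

Let $\dflt$ be $1$ minus the sum of the input coordinates, so that it marks the default position.
Unless we say that the default position is included, we add a large multiple of $(2\dflt(i)-1)\dflt(j)$ to the score.
Then the token positions ignore the default position, and it attends only to itself.
Write
\[ \lambda_i=\frac1{i+1},\qquad \mu_i=\frac1{i+2}. \]

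\begin{lemma}\label{lem:basic}
The functions $\lambda_i$, $\mu_i$ and $\ind{i=0}$ are registers.
If $z$ is a register, so is $\ind{z>0}$.
If $c$ is a global register, so is $c/n$.
\end{lemma}
\begin{proof}
The masked average of $\dflt$, with the default position included, is $\mu_i$.
Then $\ind{i=0}=\relu(6\mu_i-2)$, and the masked average of this is $\lambda_i$.
The unmasked average of $c\,\ind{j=0}$ is $c/n$.
For the sign test, include the default position, and use the score $z(i)\dflt(j)$ and the value $\dflt(j)$.
The result $r$ is $1$ if $z(i)>0$ and at most $1/2$ otherwise, so $\ind{z>0}=\relu(2r-1)$.
\end{proof}

In particular, we can compare any two registers exactly.
We call a function $k\colon[n]\to[n]$ an \emph{index} if $\lambda_{k(i)}$ is a register.

\subsection{Table lookup}

\begin{lemma}[lookup at a ratio]\label{lem:ratio}
Let $\alpha>0$ and $\beta\ge0$ be registers such that $\beta/\alpha$ is never a positive integer, and let $k=\min(\lfloor\beta/\alpha\rfloor,n-1)$.
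Then $v(k(i))$ is a register for every register $v$.
In particular, $k$ is an index.
\end{lemma}
\begin{proof}
Use the score $s(j)=2\alpha\mu_j-\beta(\lambda_j-\mu_j)$, with $\alpha$ and $\beta$ taken at $i$.
Since $\lambda_j-\mu_j=1/((j+1)(j+2))$,
\begin{equation}\label{eq:diff}
s(j+1)-s(j)=\frac{2\,(\beta-\alpha(j+1))}{(j+1)(j+2)(j+3)}.
\end{equation}
This is positive for $j<\lfloor\beta/\alpha\rfloor$ and negative otherwise.
So $k(i)$ is the unique maximizer in $[n]$.
\end{proof}

For an index $k$, take $\alpha=\lambda_k$ and $\beta=1-\lambda_k/2$, so that $\beta/\alpha=k+1/2$.
This performs a lookup at $k$; write $s_k$ for the score.
By \eqref{eq:diff}, consecutive values of $s_k$ on $[n]$ differ by at least $\lambda_k/((n-1)n(n+1))>n^{-4}$.

\begin{lemma}[matching]\label{lem:group}
Let $Q$ and $K$ be indices, $B$ a Boolean register and $v$ a register.
Let $J_i$ be the set of all $j\in[n]$, or of all $j\le i$, such that $B(j)=1$ and $K(j)=Q(i)$.
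\begin{enumerate}
\item[(a)] If $J_i$ is never empty, the average of $v$ over $J_i$ is a register.
\item[(b)] $\ind{J_i\ne\emptyset}$ is a register. So are $v(\min J_i)$ and $v(\max J_i)$, taken to be $0$ if $J_i$ is empty.
\end{enumerate}
\end{lemma}
\begin{proof}
Each position $j$ looks up $\mu_{K(j)}$.
The score $C\,B(j)+s_{Q(i)}(K(j))$ is then available, and its set of maximizers is $J_i$ whenever $J_i$ is nonempty.
This proves (a).

For (b), add $n^{-4}\lambda_j$ to select the leftmost maximizer, or subtract it to select the rightmost.
This term varies by less than $n^{-4}$, so it only breaks ties when $J_i\ne\emptyset$.
Retrieve the averages of $v(j)$, $B(j)$, $\lambda_{K(j)}$ and $\mu_{K(j)}$.
We claim that $J_i\ne\emptyset$ iff the last three equal $1$, $\lambda_{Q(i)}$ and $\mu_{Q(i)}$.
The forward direction is clear.
Conversely, $s_{Q(i)}(k)$ is linear in $(\lambda_k,\mu_k)$.
So if the equalities hold, its average over the attended keys is its maximum value, and all of these keys equal $Q(i)$.
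Lemma~\ref{lem:basic} tests the equalities, and we multiply the retrieved value by the outcome.
\end{proof}

The layer in (b) attends to at most two positions, even if $J_i$ is empty.
Indeed, only the nearest available key on each side of $Q(i)$ can win, and each at only one position.

\subsection{Computing $i/n$}

\begin{lemma}\label{lem:linear}
The function $i/n$ is a register.
\end{lemma}
\begin{proof}
\emph{Row length.}
Let $m\ge1$ be the largest integer with $m(m+1)\le n$.
Then $i<m$ iff $\lambda_i-\mu_i\ge1/n$, so $\ind{i<m}$ is a register.
For any global $c$, the average of $c\,\ind{j=0}$ over $j<m$ is $c/m$.
In particular, $1/m$ is a register.

\emph{Rows and columns.}
Let $x=\lfloor i/m\rfloor$ and $y=i\bmod m$.
We have
\[ \frac1{2\lambda_i-\mu_i}=\frac{(i+1)(i+2)}{i+3}=i+\frac2{i+3}, \]
which lies strictly between $i$ and $i+1$.
So Lemma~\ref{lem:ratio}, with $\alpha=2\lambda_i-\mu_i$ and $\beta=1/m$, shows that $x$ is an index.
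By Lemma~\ref{lem:group}(b), each position retrieves $\lambda_j$ from the leftmost $j$ in its row, and so can test whether it is first in its row.
By Lemma~\ref{lem:group}(a), we can take the masked average of this flag within the row, which is $1/(y+1)$.
So $y$ is an index.

\emph{The table.}
Rows $0,\dots,m$ are complete, because $m(m+1)\le n$.
Let $k\le m$ be an index and $c$ a global register.
Exactly $k$ of the $m$ positions in row $k$ satisfy $y<x$.
Averaging $c\,\ind{y(j)<x(j)}$ over the $j$ with $x(j)=k(i)$ shows that
\begin{equation}\label{eq:table}
c\,k/m\text{ is a register.}
\end{equation}

\emph{The last rows.}
As $n<(m+1)(m+2)$, we have $x\le m+3$.
For $t\in[4]$, let $x_t=\lfloor(x+t)/4\rfloor$.
Then $x_0+x_1+x_2+x_3=x$, and $x_t\le\lfloor(m+6)/4\rfloor\le m\le n-1$.
Each $x_t$ is an index by Lemma~\ref{lem:ratio}, with $\alpha=4\lambda_x$ and $\beta=1+(t-\frac12)\lambda_x$, whose ratio is $(x+t+\frac12)/4$.

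\emph{Assembly.}
We have $x<m$ iff $\lambda_x\ge1/m$.
The unmasked average of this condition is the global register $c=m^2/n$.
Finally,
\[ \frac in=\sum_{t\in[4]}c\,\frac{x_t}m+\frac cm\cdot\frac ym, \]
and every term is a register by \eqref{eq:table}.
\end{proof}

\subsection{Simulating \SRASP{} operations}

\begin{proof}[Proof of Theorem~\ref{thm:nope}]
Represent Booleans by Boolean registers and symbols by one-hot tuples of them.
Represent an integer vector $k$ by the two registers $\lambda_k$ and $k/n$.
The second follows from the first by a lookup in Lemma~\ref{lem:linear}.
Conversely, suppose that $S/n$ is a register, where $S$ is a nonnegative integer.
Lemma~\ref{lem:ratio}, with $\alpha=1/n$ and $\beta=S/n+\alpha/2$, makes $\min(S,n-1)$ an index.

This handles constants and clipped addition, and ReLU handles subtraction.
Comparisons are sign tests, and connectives and conditionals are products with Boolean registers.
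Attention follows from Lemmas~\ref{lem:match} and~\ref{lem:group}(b).

For the prefix sum $S_i=\sum_{j\le i}V(j)$, take the masked averages of $\ind{j=0}/n$ and of $V(j)/n$.
They are $\alpha=1/(n(i+1))$ and $\alpha S_i$.
Lemma~\ref{lem:ratio}, with $\beta=\alpha S_i+\alpha/2$, makes $\min(S_i,n-1)$ an index.

Every attention layer that we used averages either at most two values, or values that are multiples of one global fraction by integers.
By induction, all denominators are polynomial in $n$, so the transformer has log precision.

If $n=1$, the output must be $\pad$.
The register $1/n$ is still computed correctly, so $\relu(2/n-1)$ detects this case and selects that output.
\end{proof}

\subsection{Decoders}\label{app:decoder}

\begin{proof}[Proof of Corollary~\ref{cor:decoder}]
The upper bound is as in Theorem~\ref{thm:poly}.
For the converse, we give each layer its own segment of the padding, as in \citet[Lem.~1]{ms25}.
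Let $T$ be the transformer constructed above for the characteristic function of the language.
Let it have $L$ layers, choose $k\ge1$ with $M=(\ell+2)^k>q(\ell)$, and suppose that $n>(L+1)M$.

The registers $\lambda_i$ and $\mu_i$ and the sign test can all be computed with masked attention.
So can the leftmost position with a given flag, by using the score $\lambda_j$.
In particular, we can mark the first padding position, $\ell$.
If a value is placed there alone, a masked average that includes the default position divides it by $\ell+2$.
After $k$ repetitions, position $\ell$ holds $1/M$, and the later positions copy it.
Comparing $\lambda_i$ with $1/(rM)$ now divides the first $(L+1)M$ positions into segments $0,\dots,L$ of length $M$.
The positions that hold input symbols belong to segment $0$.

Let $y$ be the offset of a position in its segment.
Masked averages over that segment, without and with the default position, give $\lambda_y$ and $\mu_y$.
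So the score $s_y$ lets a position copy from the same offset in the preceding segment.

Segment $0$ holds the input of $T$ at length $M$.
For $r=1,\dots,L$, segment $r$ copies the simulated activations from segment $r-1$ into fresh coordinates, and applies layer $r$ of $T$.
A masked layer attends within segment $r$, and an unmasked layer attends to segment $r-1$.
The layers of $T$ that include the default position read only $\dflt$ there, so one default position serves all segments.
The last position reads the answer from the first position of segment $L$.
\end{proof}

\section{Encoding orthogonal vectors}\label{app:ov}

Fix integers $L$ and $p$.
A \emph{$(b,R)$-code} is a pair of maps $\alpha,\beta\colon\{0,1\}^b\to[R]^p$ with the following property.
For all $x,y\in(\{0,1\}^b)^L$, the integer $\sum_{t\in[L]}\alpha(x_t)\cdot\beta(y_t)$ is at most $R$ and determines whether $x\cdot y=0$.

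\begin{lemma}[{\citealp[Lem.~3.1]{saha}}]\label{lem:saha}
There are absolute constants $K_0$, $L_0$ and $p$ such that, for all $L\ge L_0$ and $b\ge1$, there is a $(b,\lceil L^{K_0b\sqrt L}\rceil)$-code.
\end{lemma}

This lemma asserts only existence, and we need to construct a code for constant $L$.
We do so with the Chinese remainder recursion of \citet{chen}.

\begin{proof}[Proof of Lemma~\ref{lem:ov}]
Given a $(b,R)$-code with $R$ large, and $k\le R$, we first construct a $(kb,R^{5k})$-code.
Choose $k$ distinct primes in $(R,R^2]$.
Cut a block of $kb$ bits into $k$ parts, and combine their codes coordinate-wise by the Chinese remainder theorem.
The new entries are less than $R^{2k}$, so the new sum is at most $pLR^{4k}\le R^{5k}$.
Its residue modulo the $r$th prime is the old sum for the $r$th parts, because that sum is at most $R$.
So it determines orthogonality.

Let $\kappa=\lceil K_0\sqrt L\log L\rceil$, and choose $L\ge L_0$ so large that $25\kappa c/L<\eta$.
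Let $b_0=\lceil\log\log\log N\rceil$ and $R_0=2^{\kappa b_0}$.
By Lemma~\ref{lem:saha}, there is a $(b_0,R_0)$-code.
There are $2^{O(b_02^{b_0})}=N^{o(1)}$ candidates, so exhaustive search finds one, together with the sums that signal orthogonality.

Apply the construction with $k_1=2^{b_0}\le R_0$.
The new bound $R_1=R_0^{5k_1}$ satisfies $(\log N)^5\le R_1\le N^{o(1)}$.
Apply it again with $k_2=\lceil c\log N/(Lk_1b_0)\rceil\le R_1$.
The final block length $b=k_2k_1b_0$ is at least $(c/L)\log N$ and exceeds this by $o(\log N)$.
The final bound is $R=2^{25\kappa b}\le N^\eta$, for large $N$.

Pad the Boolean vectors with zeros to length $bL$.
Let $\hat x$ and $\hat y$ be the concatenations of the codes of their blocks, so that $d_0=pL$.
All of the primes are $N^{o(1)}$.
So it takes time $N^{o(1)}$ to encode one vector, or to decide from its residues whether a number $v\le R$ signals orthogonality.
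Let $U$ be the set of those that do.
\end{proof}

\section{Comparison with other simulations}\label{app:compare}

Reciprocal positions were obtained from masking by \citet{kazemnejad} and \citet{ms24}.
The latter compare them by layer normalization, which is also the basis of the constructions of \citet{ms25}.
Lookup by maximizing a quadratic comes from \citet{barcelo}, and \citet{strobl} extended it to prefix sums and to matching with tie-breaking.
Appendix~C of \citet{strobl} gives a variant with the keys $1/(j+2)$ and $1/(j+2)^2$, but does not show how to compute the square.
Our Lemma~\ref{lem:ratio} is a discrete form of that variant.
It uses $1/((j+1)(j+2))$, which is a difference of two reciprocals, and it rounds a ratio exactly.
Multiplying a global value by a frequency through averaging, as in \eqref{eq:table}, also appears in \citet{salzer}.
To our knowledge, the recovery of $i/n$ from the rows of a grid is new.

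\citet{gupta} used the hardness of maximum inner product to bound the time needed to evaluate attention in low dimension.
Theorem~\ref{thm:lower} applies the same connection to a fixed transformer on a finite alphabet.

\end{document}
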